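# The logarithmic Sobolev inequality implies every admissible Φ-Sobolev inequality, with the same constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Chafaï's *Entropies, convexity, and functional inequalities* gives a Φ-Sobolev inequality for diffusions under two hypotheses: the curvature condition CD(ρ,∞), and concavity of 1/Φ″. We remove the curvature and diffusion hypotheses: the logarithmic Sobolev inequality alone implies all these inequalities, with no loss in the constant. Concavity of 1/Φ″ is necessary for this, already for the Gaussian measure on the line. Each of these inequalities is equivalent either to the Poincaré inequality or to the logarithmic Sobolev inequality. For arbitrary Φ with Φ″>0 we determine the optimal constant up to a universal factor. Finally, for any Markov semigroup, exponential decay of entropy implies decay of every Φ-entropy with 1/Φ″ concave, at the same rate and with prefactor 2.

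## 1. Introduction

### 1.1 Setting

Throughout, $I\subset\mathbb R$ is an open interval and $\Phi\in C^2(I)$ satisfies $\Phi''>0$. Put
$$h=1/\Phi'',\qquad U=\text{a primitive of }\sqrt{\Phi''}.$$
We call $\Phi$ **admissible** if $h$ is concave. For non-affine $\Phi$ this is hypothesis (H1) of [10].

Let $(\Omega,\mu)$ be a probability space, with expectation $\mathbb E$. A measurable function is *$I$-bounded* if its range lies in a compact subinterval of $I$. For such $f$,
$$\operatorname{Ent}^\Phi f=\mathbb E\,\Phi(f)-\Phi(\mathbb Ef).$$
We write $\operatorname{Ent}$ when $\Phi(x)=x\log x$.

A **structure** consists of $(\Omega,\mu)$, a vector space $\mathcal A$ of bounded measurable functions, and a map $\mathcal E:\mathcal A\to[0,\infty)$. We require that $\mathcal A$ contains the constants and is stable under composition with Lipschitz functions, and that

* **(E1)** $\mathcal E(\alpha g+\beta)=\alpha^2\mathcal E(g)$ for $\alpha,\beta\in\mathbb R$;
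* **(E2)** $\sum_j\mathcal E((g\vee s_j)\wedge t_j)\le\mathcal E(g)$ whenever the intervals $(s_j,t_j)$ are disjoint.

Property (E2) is used only for Theorem 5 and Corollary 6. The main examples are diffusion energies $\int\Gamma(g)\,d\mu$, such as $\int|\nabla g|^2d\mu$ on a weighted manifold, and jump energies $\frac12\iint(g(y)-g(x))^2Q(dx,dy)$.

Let $C_P$, $C_{LS}$, $C_\Phi\in[0,\infty]$ be the best constants in
$$\operatorname{Var}g\le C_P\,\mathcal E(g),\qquad \operatorname{Ent}(g^2)\le 2C_{LS}\,\mathcal E(g),\qquad \operatorname{Ent}^\Phi f\le \frac{C_\Phi}{2}\,\mathcal E(U(f)).\tag{1}$$
Here $f,g\in\mathcal A$ and $f$ is $I$-bounded. In the second inequality we take $\inf g>0$, which does not change the constant in the examples above. Thus $C_{x^2}=C_P$ and $C_{x\log x}=C_{LS}$.

For a diffusion, $\mathcal E(U(f))=\int\Phi''(f)\Gamma(f)\,d\mu$, so the third inequality is exactly the Φ-Sobolev inequality of [10]. It extends from $I$-bounded to integrable $f$ by truncation and Fatou's lemma. For a jump energy, Cauchy–Schwarz gives $\mathcal E(U(f))\le\mathcal E(f,\Phi'(f))$, so it implies the usual discrete version.

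We write $\gamma$ for the standard Gaussian measure on $\mathbb R$, with $\mathcal E(g)=\int g'^2d\gamma$ on bounded Lipschitz functions. It satisfies CD(1,∞), and $C_P(\gamma)=C_{LS}(\gamma)=1$ [11].

### 1.2 Previously known results

The main theorem of Chafaï [10, §2], which has antecedents in [3, 4, 14], states:

> For a symmetric ergodic diffusion satisfying CD(ρ,∞) with ρ>0, and for admissible Φ, one has $C_\Phi\le1/\rho$. The transition measures $P_t(x,\cdot)$ satisfy $C_\Phi\le(1-e^{-2\rho t})/\rho$.

Chafaï also observed that $C_P\le C_\Phi$. The strongest related results that I know are the following.

* **General admissible Φ.** The sharp bounds rest on curvature. Bolley and Gentil [8] showed that the local inequalities are equivalent to CD(ρ,∞). Han [12] treated RCD(ρ,∞) spaces and the equality cases. Luo [17] used an integrated curvature condition depending on Φ. For log-concave measures, Li and Zadik [16] recently showed that each Φ-Sobolev inequality is equivalent to a Bayesian risk bound for the same Φ.
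* **Powers $\Phi=x^p$, $1<p\le2$.** Here $C_\Phi\le C_{LS}$ is known without curvature, by Beckner's hypercontractivity argument [7]; see [2, 15]. Adamczak, Polaczyk and Strzelecki [1] proved an analogue for the modified logarithmic Sobolev inequality, with a universal constant.
* **Capacity criteria.** These are known for homogeneous inequalities of Beckner and $F$-Sobolev type; see Barthe, Cattiaux and Roberto [6]. Cattiaux and Guillin [9] gave such criteria for Φ-entropy inequalities restricted to probability densities, for Φ growing between $x\log x$ and $x^2$. These methods lose constants.

There are also remainder terms for particular Φ, under curvature or for Gaussian measures [8, 13]. They go in a different direction, and I do not claim to recover them.

### 1.3 New results

The main result compares two entropies and involves no energy.

**Theorem 1.** *Let Φ be admissible. On any probability space, every $I$-bounded $f$ satisfies*
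$$\operatorname{Ent}^\Phi f\le\frac14\,\sup_c\,\operatorname{Ent}\big((U(f)+c)^2\big).\tag{2}$$
*The supremum is over those $c\in\mathbb R$ for which $U(f)+c$ has constant sign and is bounded away from $0$. Consequently, in every structure,*
$$C_P\le C_\Phi\le C_{LS}.\tag{3}$$

Since $x\log x$ is admissible, $\sup_\Phi C_\Phi=C_{LS}$, where Φ runs over the admissible functions. So the logarithmic Sobolev inequality is the weakest possible hypothesis for the conclusion of Chafaï's theorem, and $C_{LS}$ is the best constant valid for all admissible Φ.

Both parts of Chafaï's theorem follow from (3) and the Bakry–Émery inequalities for $\mu$ and $P_t(x,\cdot)$. Any other bound on $C_{LS}$ transfers in the same way, for example as follows.

**Corollary 2.** *Let Φ be admissible.*

1. *For a symmetric ergodic diffusion satisfying CD(ρ,n), with ρ>0 and n>1,*
$$\operatorname{Ent}^\Phi f\le\frac{n-1}{2n\rho}\int\Phi''(f)\Gamma(f)\,d\mu .$$
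2. *On the unit sphere $S^n$, $n\ge1$, one has $C_\Phi=1/n$.*
3. *For the uniform measure on $\{-1,1\}^n$, with $x^{(i)}$ denoting $x$ with its $i$-th coordinate flipped,*
$$\operatorname{Ent}^\Phi f\le\frac18\sum_{i=1}^n\mathbb E\big[U(f(x))-U(f(x^{(i)}))\big]^2,$$
*and $1/8$ is optimal for every Φ.*

Indeed, CD(ρ,n) gives $C_{LS}\le(n-1)/(n\rho)$, and $C_P=C_{LS}=1/n$ on $S^n$ [5, §5.7]. On the cube, $C_P=C_{LS}=1$ for $\mathcal E(g)=\frac14\sum_i\mathbb E(g(x)-g(x^{(i)}))^2$ [11].

The hypothesis on Φ cannot be weakened without losing the constant.

**Theorem 3.** *The following are equivalent:*

1. *Φ is admissible;*
2. *$C_\Phi\le C_{LS}$ in every structure;*
3. *$C_\Phi(\gamma)\le1$.*

The next theorem locates $C_\Phi$ in the range (3). For admissible Φ define
$$\sigma(\Phi)=\sup_{a,b\in I}\frac{h(b)}{2h\big(\frac{a+b}2\big)}\in[\tfrac12,1].$$

**Theorem 4 (dichotomy).** *Let Φ be admissible and $\sigma=\sigma(\Phi)$.*

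1. *If $\sigma=1$, then $C_\Phi=C_{LS}$ in every structure.*
2. *If $\sigma<1$, then $C_P\le C_\Phi\le\frac{2\sigma}{1-\sigma}C_P$ in every structure.*

For example, $\sigma(x^p)=2^{1-p}$ for $1<p\le 2$. One has $\sigma=1$ for $x\log x+(1-x)\log(1-x)$, and for minus the Gaussian isoperimetric function.

In [10, §3.4] it is suggested that Φ-Sobolev inequalities may give concentration between exponential and Gaussian. No single admissible Φ does so. Either its inequality is equivalent to the logarithmic Sobolev inequality, or it holds for the two-sided exponential law. Here it matters that the mean of $f$ is unrestricted, as in [10] and unlike in [9].

We now drop admissibility. For $0\le p\le\frac12$ put
$$\Theta_\Phi(p)=\sup_{a<b\text{ in }I}\frac{\Phi(a)+\Phi(b)-\Phi((1-p)a+pb)-\Phi(pa+(1-p)b)}{(U(b)-U(a))^2}.$$
Let $M_\Phi\in[0,\infty]$ be the best constant in the capacity condition
$$\Theta_\Phi\big(\mu(u=1)\big)\le M_\Phi\,\mathcal E(u)\qquad\text{for all }u\in\mathcal A\text{ with }0\le u\le1,\ \mu(u=0)\ge\tfrac12 .$$

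**Theorem 5.** *For every $\Phi\in C^2(I)$ with $\Phi''>0$ and every structure,*
$$\tfrac12M_\Phi\le C_\Phi\le256\,M_\Phi .$$

**Corollary 6.** *Let $B(\Phi)=\sup_{0<p\le1/2}\Theta_\Phi(p)/(p\log\frac1p)$. Then*
$$C_\Phi\le2048\,B(\Phi)\,C_{LS}\ \text{ in every structure},\qquad C_\Phi(\gamma)\ge B(\Phi)/64 .$$
*In particular, Chafaï's theorem holds for Φ up to a finite factor if and only if $B(\Phi)<\infty$.*

The last result covers non-reversible semigroups and Poisson-type energies, where $C_{LS}$ may be infinite. Write
$$D_\Phi(b,a)=\Phi(b)-\Phi(a)-\Phi'(a)(b-a).$$

**Theorem 7.** *Let Φ be admissible and $f$ be $I$-bounded. Below, $g$ ranges over all $(0,\infty)$-bounded functions.*

1. *Let $P$ be a Markov kernel preserving μ, with $\operatorname{Ent}(Pg)\le\eta\operatorname{Ent}g$ for all $g$, where $0\le\eta\le1$. Then*
$$\operatorname{Ent}^\Phi(Pf)\le\frac{2\eta}{1+\eta}\operatorname{Ent}^\Phi f.$$
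*In particular, entropy decay by the factor $e^{-\lambda t}$ along a semigroup implies Φ-entropy decay by the factor $\min(2e^{-\lambda t},e^{-\lambda t/2})$.*
2. *Let $Q$ be a σ-finite measure on $\Omega^2$, with $\operatorname{Ent}g\le\iint D_{x\log x}(g(y),g(x))\,dQ$ for all $g$. Then*
$$\operatorname{Ent}^\Phi f\le2\iint D_\Phi(f(y),f(x))\,dQ.$$

I do not know whether the losses in Theorem 7 are necessary. Apart from the cases credited in §1.2, these theorems are new to the best of my knowledge.

## 2. Two identities

For $a\in I$ one has $\mathbb E D_\Phi(f,a)=\operatorname{Ent}^\Phi f+D_\Phi(\mathbb Ef,a)$. This gives the standard formula
$$\operatorname{Ent}^\Phi f=\min_{a\in I}\mathbb E\,D_\Phi(f,a).\tag{4}$$

Taylor's formula gives
$$D_\Phi(b,a)=\int_{I\cap\{x>a\}}(b-x)_+\Phi''(x)\,dx+\int_{I\cap\{x<a\}}(x-b)_+\Phi''(x)\,dx.\tag{5}$$
Take $b=f$ and $a=\mathbb Ef$, and note that $\mathbb E(f-x)_+-\mathbb E(x-f)_+=\mathbb Ef-x$. We obtain
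$$\operatorname{Ent}^\Phi f=\int_IK_f(x)\Phi''(x)\,dx,\qquad K_f(x)=\min\{\mathbb E(f-x)_+,\ \mathbb E(x-f)_+\}.\tag{6}$$
The kernel $K_f$ is supported in $[\inf f,\sup f]$ and has integral $\frac12\operatorname{Var}f$.

## 3. Proof of Theorem 1

Comparison of an admissible Φ with a tangent logarithmic entropy appears in [3]. There it is made in the variable $x$ and bounds the Φ-entropy from below. We make the comparison in the variable $U(x)$, where it gives a bound from above. The point of tangency is then chosen so that nothing is lost in passing to $\operatorname{Ent}$.

Assume that $f$ is not almost surely constant, since otherwise (2) is trivial. Put $Y=U(f)$.

**Step 1: change of variable.** Let $V=U(I)$, let $X=U^{-1}:V\to I$, and put
$$\varphi=X'=\sqrt{h\circ X}>0.$$
Since $h$ is concave, $\varphi$ is locally Lipschitz, and its right derivative is
$$\varphi'_+(y)=\frac{h'_+(X(y))\,X'(y)}{2\sqrt{h(X(y))}}=\tfrac12h'_+(X(y)).$$
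This is nonincreasing, so **$\varphi$ is concave**.

Moreover $(\Phi'\circ X)'=1/\varphi$. Hence, for $y,z\in V$,
$$D_\Phi(X(y),X(z))=\int_z^y\big(\Phi'(X(t))-\Phi'(X(z))\big)\varphi(t)\,dt=\int_z^y\!\!\int_z^t\frac{\varphi(t)}{\varphi(s)}\,ds\,dt.\tag{7}$$
When $y<z$ both integrals are reversed, so the double integral is always monotone in its integrand.

**Step 2: the base point.** Let $\alpha=\inf Y$ and $\beta=\sup Y$, so that $[\alpha,\beta]\subset V$. Put
$$q(z)=\mathbb E(Y-z)^2>0,\qquad G=\log\varphi-\log q .$$
Concavity and positivity of $\varphi$ give
$$\frac{\varphi'_-(\beta)}{\varphi(\beta)}\le\frac{\varphi(\beta)-\varphi(\alpha)}{(\beta-\alpha)\varphi(\beta)}<\frac1{\beta-\alpha}.$$
Since $0\le\beta-Y\le\beta-\alpha$,
$$\frac{q'(\beta)}{q(\beta)}=\frac{2\,\mathbb E(\beta-Y)}{\mathbb E(\beta-Y)^2}\ge\frac2{\beta-\alpha}.$$
Thus $G'_-(\beta)<0$, and symmetrically $G'_+(\alpha)>0$. So $G$ attains its maximum over $[\alpha,\beta]$ at an interior point $z$. Fix this $z$, and set
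$$k=\frac{q'(z)}{q(z)}=-\frac{2\,\mathbb E(Y-z)}{q(z)},\qquad \ell(t)=1+k(t-z).$$

The inequalities $G'_+(z)\le0\le G'_-(z)$ say that $k\varphi(z)$ is a supergradient of $\varphi$ at $z$. Therefore
$$0<\varphi(t)\le\varphi(z)\,\ell(t)\qquad(t\in V).\tag{8}$$
The definition of $k$ also gives
$$\mathbb E\,\ell(Y)^2=1+2k\,\mathbb E(Y-z)+k^2q(z)=1.\tag{9}$$

**Step 3: pointwise comparison.** Let $t\in V$ and $s=(1-\theta)z+\theta t$ with $\theta\in[0,1]$. Put $r=\varphi(t)/\ell(t)$. By (8), $\varphi(z)\ge r=r\ell(z)$. Hence
$$\varphi(s)\ge(1-\theta)\varphi(z)+\theta\varphi(t)\ge r\big((1-\theta)\ell(z)+\theta\ell(t)\big)=r\,\ell(s).$$
In other words, $\varphi(t)/\varphi(s)\le\ell(t)/\ell(s)$. If $k\ne0$, inserting this in (7) gives
$$D_\Phi(X(y),X(z))\le\frac1k\int_z^y\ell(t)\log\ell(t)\,dt=\frac{\ell(y)^2\log\ell(y)^2-\ell(y)^2+1}{4k^2}.\tag{10}$$
If $k=0$, the bound is $\frac12(y-z)^2$.

**Step 4: conclusion.** Suppose $k\neq0$. By (4), (10), (9) and the homogeneity of $\operatorname{Ent}$,
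$$\operatorname{Ent}^\Phi f\le\mathbb E\,D_\Phi(X(Y),X(z))\le\frac{\operatorname{Ent}(\ell(Y)^2)}{4k^2}=\frac14\operatorname{Ent}\big((Y+c)^2\big),\qquad c=\frac1k-z .$$
By (8), $Y+c=\ell(Y)/k$ has constant sign and is bounded away from $0$.

Suppose $k=0$. Then $z=\mathbb EY$, and (4) gives $\operatorname{Ent}^\Phi f\le\frac12\operatorname{Var}Y$. Since $Y$ is bounded, a Taylor expansion shows that $\operatorname{Ent}((Y+c)^2)\to2\operatorname{Var}Y$ as $c\to\infty$. This proves (2).

For each $c$ allowed in (2), apply the logarithmic Sobolev inequality to whichever of $\pm(Y+c)$ is positive. By (E1),
$$\operatorname{Ent}((Y+c)^2)\le2C_{LS}\,\mathcal E(Y).$$
Hence $C_\Phi\le C_{LS}$.

For completeness we recall why $C_P\le C_\Phi$. Fix $a\in I$ and $g\in\mathcal A$, and let $f_\varepsilon=X(U(a)+\varepsilon g)$. Then $f_\varepsilon=a+\varepsilon\sqrt{h(a)}\,g+o(\varepsilon)$ uniformly. By (6), $\operatorname{Ent}^\Phi f_\varepsilon=\frac{\varepsilon^2}2\operatorname{Var}g+o(\varepsilon^2)$, while $\mathcal E(U(f_\varepsilon))=\varepsilon^2\mathcal E(g)$. Let $\varepsilon\to0$. ∎

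## 4. Proof of Theorem 3

Theorem 1 gives 1⇒2, and $C_{LS}(\gamma)=1$ gives 2⇒3. Assume 3, that is,
$$\operatorname{Ent}^\Phi_\gamma f\le\frac12\int\Phi''(f)f'^2\,d\gamma\tag{11}$$
for all $I$-bounded Lipschitz $f$.

Suppose first that Φ is smooth. Fix $a\in I$ and $b\in\mathbb R$, write $\Phi_j=\Phi^{(j)}(a)$, and put
$$u(x)=\varepsilon x+b\varepsilon^2(x^2-1),\qquad f=a+\tau(u).$$
Here τ is a fixed smooth function with bounded derivative, equal to the identity near $0$, such that $a+\tau$ is $I$-bounded. The set where $u$ leaves that neighbourhood of $0$ has Gaussian measure $O(\varepsilon^N)$ for every $N$. So the cutoff does not affect the expansions below.

Up to errors $O(\varepsilon^5)$,
$$\mathbb Eu=0,\qquad \mathbb Eu^2=\varepsilon^2+2b^2\varepsilon^4,\qquad \mathbb Eu^3=6b\varepsilon^4,\qquad \mathbb Eu^4=3\varepsilon^4,$$
$$\mathbb Eu'^2=\varepsilon^2+4b^2\varepsilon^4,\qquad \mathbb E\,uu'^2=4b\varepsilon^4,\qquad \mathbb E\,u^2u'^2=\varepsilon^4 .$$
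Taylor's formula now gives
$$\operatorname{Ent}_\gamma^\Phi f=\tfrac12\Phi_2\varepsilon^2+\big(\Phi_2b^2+\Phi_3b+\tfrac18\Phi_4\big)\varepsilon^4+O(\varepsilon^5),$$
$$\tfrac12\int\Phi''(f)f'^2d\gamma=\tfrac12\Phi_2\varepsilon^2+2\big(\Phi_2b^2+\Phi_3b+\tfrac18\Phi_4\big)\varepsilon^4+O(\varepsilon^5).$$
By (11), $\Phi_2b^2+\Phi_3b+\frac18\Phi_4\ge0$ for every $b$. Hence $2\Phi_3^2\le\Phi_2\Phi_4$, and
$$h''(a)=\frac{2\Phi_3^2-\Phi_2\Phi_4}{\Phi_2^3}\le0.$$

For general Φ, note that (11) is linear in Φ and is inherited by the translates $\Phi(\cdot+s)$. So it holds for the mollifications $\Phi_\delta$, on slightly smaller intervals. Each $1/\Phi_\delta''$ is therefore concave, and so is their pointwise limit $h$. ∎

## 5. Proof of Theorem 4

**The case σ=1.** By Theorem 1 it suffices to show that $C_{LS}\le C_\Phi$. Choose $a_n\ne b_n$ along which the ratio defining σ tends to $1$. For $t\in[0,1]$ put
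$$h_n(t)=\frac{h(a_n+t(b_n-a_n))}{h(b_n)},\qquad \Phi_n(t)=\frac{h(b_n)}{(b_n-a_n)^2}\,\Phi(a_n+t(b_n-a_n)).$$
Then $\Phi_n''=1/h_n$. By (E1), the function $\Phi_n$ on $(0,1)$ satisfies $C_{\Phi_n}\le C_\Phi$.

The function $h_n(t)-t$ is concave, and nonnegative at $0$ and $1$. Hence
$$0\le h_n(t)-t\le2\big(h_n(\tfrac12)-\tfrac12\big)\longrightarrow0 .$$
It follows that, locally uniformly on $(0,1]$,
$$\Phi_n''(t)\to\frac1t,\qquad U_n(t):=2-\int_t^1h_n^{-1/2}\to2\sqrt t .$$

Let $g\in\mathcal A$ with $\inf g>0$. By homogeneity we may assume $\sup g<1$. For large $n$, the function $f_n=U_n^{-1}(2g)$ is well defined, belongs to $\mathcal A$, and takes values in a fixed compact subset of $(0,1)$. Also $f_n\to g^2$ uniformly. By (6),
$$\operatorname{Ent}(g^2)=\lim_n\operatorname{Ent}^{\Phi_n}f_n\le\tfrac12C_\Phi\,\mathcal E(2g)=2C_\Phi\,\mathcal E(g).$$

**The case σ<1.** Let $a<b$ in $I$, and let $H=h(c)$ be the maximum of $h$ on $[a,b]$. Iterating the definition of σ gives
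$$h\big(a+2^{-j}(c-a)\big)\ge(2\sigma)^{-j}H\qquad(j\ge0).$$
Since $h$ is nondecreasing on $[a,c]$,
$$\int_a^c\frac{dx}{h(x)}\le\sum_{j\ge1}2^{-j}(c-a)\frac{(2\sigma)^j}H=\frac\sigma{1-\sigma}\,\frac{c-a}H .$$
The same argument applies on $[c,b]$. By (5), both $D_\Phi(b,a)$ and $D_\Phi(a,b)$ are therefore at most
$$(b-a)\int_a^b\frac{dx}{h(x)}\le\frac\sigma{1-\sigma}\frac{(b-a)^2}H\le\frac\sigma{1-\sigma}\big(U(b)-U(a)\big)^2 .$$
Using (4) at the point $U^{-1}(\mathbb E\,U(f))$, we obtain
$$\operatorname{Ent}^\Phi f\le\frac\sigma{1-\sigma}\operatorname{Var}U(f)\le\frac\sigma{1-\sigma}\,C_P\,\mathcal E(U(f)).\qquad∎$$

## 6. Arbitrary Φ

For $J=[a,b]\subset I$ write
$$|J|=b-a,\qquad d(J)=U(b)-U(a),\qquad \delta_J(x)=\min\{(x-a)_+,(b-x)_+\}.$$
Two integrations by parts show that
$$\Theta_\Phi(p)=\sup_J\ \frac1{d(J)^2}\int_J\min\{p|J|,\delta_J(x)\}\,\Phi''(x)\,dx.\tag{12}$$
In particular $\Theta_\Phi$ is nondecreasing, and $\Theta_\Phi(p)\le2\Theta_\Phi(p/2)$.

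### Proof of Theorem 5

**Lower bound.** Let $u$ be as in the definition of $M_\Phi$, and put $p=\mu(u=1)$. For $J=[a,b]\subset I$ define
$$f_1=U^{-1}\big(U(a)+d(J)u\big),\qquad f_2=U^{-1}\big(U(b)-d(J)u\big).$$
The function $f_1$ equals $b$ with probability $p$, and equals $a$ with probability at least $\frac12$. So on the left half of $J$,
$$K_{f_1}(x)\ge\min\{p(b-x),\tfrac12(x-a)\}\ge\tfrac12\min\{p|J|,\delta_J(x)\}.$$
Symmetrically, $K_{f_2}$ satisfies the last bound on the right half of $J$. By (6), (1) and (E1),
$$\tfrac12\int_J\min\{p|J|,\delta_J\}\,\Phi''\le\operatorname{Ent}^\Phi f_1+\operatorname{Ent}^\Phi f_2\le C_\Phi\,d(J)^2\,\mathcal E(u).$$
By (12), $M_\Phi\le2C_\Phi$.

**Upper bound.** We use Maz'ya's dyadic truncation, as in [6]. The additional ingredient is the kernel estimate (14), which does not involve any property of Φ.

Let $f\in\mathcal A$ take values in $[\alpha,\beta]\subset I$, with $\alpha<\beta$. Normalize $U$ to vanish at a median of $f$, and put $Y=U(f)$. For $j\in\mathbb Z$ let
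$$J_j=[a_j,b_j]=\{x\in[\alpha,\beta]:|U(x)|\le2^j\},$$
$$p_j=\max\{\mu(Y>2^j),\ \mu(Y<-2^j)\}\le\tfrac12,\qquad r_j=p_{j-1}|J_j| .$$
For each $k\in\mathbb Z$,
$$\mathbb E(f-b_k)_+=\sum_{j>k}\int_{b_{j-1}}^{b_j}\mu(f>s)\,ds\le\sum_{j>k}r_j,$$
and the same bound holds for $\mathbb E(a_k-f)_+$. Now $(f-x)_+\le(b_k-x)_++(f-b_k)_+$ and $(x-f)_+\le(x-a_k)_++(a_k-f)_+$. Hence
$$K_f(x)\le\delta_{J_k}(x)+\sum_{j>k}r_j\qquad\text{for all }x,k.\tag{13}$$

We claim that
$$K_f(x)\le2\sum_{j\in\mathbb Z}\min\{r_j,\delta_{J_j}(x)\}.\tag{14}$$
Fix $x$ with $K:=K_f(x)>0$. The sequence $\delta_{J_k}(x)$ tends to $0$ as $k\to-\infty$. For large $k$ the sum in (13) vanishes, so $\delta_{J_k}(x)\ge K$. There is thus a largest $k$ with $\delta_{J_k}(x)<K/2$. For this $k$, (13) gives $\sum_{j>k}r_j\ge K/2$. Therefore
$$\sum_{j>k}\min\{r_j,\delta_{J_j}(x)\}\ge\sum_{j>k}\min\{r_j,K/2\}\ge K/2,$$
which proves (14).

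Integrate (14) against $\Phi''$, and use (12) with $d(J_j)\le2^{j+1}$:
$$\operatorname{Ent}^\Phi f\le2\sum_j4^{j+1}\Theta_\Phi(p_{j-1})=32\sum_j4^j\,\Theta_\Phi(p_j).\tag{15}$$

Let $u_j^\pm=\min\{1,(\pm2^{1-j}Y-1)_+\}$. This function vanishes on a set of measure at least $\frac12$, and equals $1$ on $\{\pm Y\ge2^j\}$. So
$$\Theta_\Phi(p_j)\le M_\Phi\big(\mathcal E(u_j^+)+\mathcal E(u_j^-)\big).$$
Up to a sign and an additive constant, $2^{j-1}u_j^\pm$ is the truncation of $Y$ to the interval $\pm[2^{j-1},2^j]$. By (E1) and (E2),
$$\sum_j4^{j-1}\big(\mathcal E(u_j^+)+\mathcal E(u_j^-)\big)\le\mathcal E(Y).$$
With (15), this gives $\operatorname{Ent}^\Phi f\le128M_\Phi\,\mathcal E(Y)$. Thus $C_\Phi\le256M_\Phi$. ∎

### Proof of Corollary 6

Taking $b=1$ and $a\to0$ in the definition gives $\Theta_{x\log x}(p)\ge\frac14p\log\frac1p$. Hence $\Theta_\Phi\le4B(\Phi)\,\Theta_{x\log x}$. Applying Theorem 5 twice,
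$$C_\Phi\le256M_\Phi\le1024\,B(\Phi)\,M_{x\log x}\le2048\,B(\Phi)\,C_{LS}.$$

For the Gaussian bound, let ψ be the density of γ, and let $T(x)=\gamma((x,\infty))$. We use the standard estimates
$$\frac{\psi(x)}{1+x}\le T(x)\le\tfrac12e^{-x^2/2}\qquad(x\ge0).$$
Let $0<p\le\frac14$, and put $u=\min\{1,(2-T/p)_+\}$. Then $\gamma(u=1)=p$ and $\gamma(u=0)\ge\frac12$.

Define $x_*\ge0$ by $T(x_*)=2p$. Then $1+x_*^2\le1+2\log\frac1{4p}\le2\log\frac1p$. The derivative $u'$ vanishes outside a set of measure $p$, and $|u'|\le\psi(x_*)/p$. Therefore
$$\mathcal E(u)\le\frac{\psi(x_*)^2}p\le4p(1+x_*)^2\le16\,p\log\tfrac1p .$$
Theorem 5 now gives $\Theta_\Phi(p)\le32\,C_\Phi(\gamma)\,p\log\frac1p$. For $\frac14<p\le\frac12$,
$$\Theta_\Phi(p)\le2\Theta_\Phi(p/2)\le32\,C_\Phi(\gamma)\,p\log\tfrac2p\le64\,C_\Phi(\gamma)\,p\log\tfrac1p .\qquad∎$$

**Examples.** For $\Phi=e^x$ on $\mathbb R$, taking $b=0$ and $a\to-\infty$ gives $\Theta_\Phi(p)\ge\frac14$ for all $p>0$. So $C_\Phi(\gamma)=\infty$.

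For $\Phi=x^r$ on $(0,\infty)$ with $r>2$, one has $d(J)\ge\frac2r|J|\sqrt{\Phi''(b)}$, so (12) gives $\Theta_\Phi(p)\le r^2p/4$. By Theorem 3 and Corollary 6, $1<C_\Phi(\gamma)<\infty$.

## 7. Proof of Theorem 7

We use the following classical fact [18, Theorems 6.2 and 7.3]: the reciprocal of a nonzero complete Bernstein function is a Stieltjes function. Explicitly, suppose that
$$F(t)=c_0+c_1t+\int_{(0,\infty)}\frac t{t+s}\,m(ds),\qquad c_0,c_1\ge0,\quad m\ge0,$$
is finite and positive for $t>0$. Then $1/F(t)=c+\int_{[0,\infty)}(t+s)^{-1}\tilde m(ds)$ for some $c\ge0$ and some positive measure $\tilde m$.

**Lemma 8.** *Let Φ be admissible and $[a,b]\subset I$. For $\theta\in[0,1]$ put $\ell_\theta(x)=(1-\theta)(x-a)+\theta(b-x)$. There is a positive measure π on $[0,1]$ such that*
$$\Phi''\le w\le2\Phi''\ \text{ on }(a,b),\qquad\text{where } w=\int\frac{\pi(d\theta)}{\ell_\theta}.$$

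*Proof.* Put $t=(x-a)/(b-x)\in(0,\infty)$ and $\kappa(t)=h(x)/(b-x)$. On $(a,b)$, the concave function $h$ is an infimum of functions $\lambda(x-a)+\lambda'(b-x)$. So κ is an infimum of functions $\lambda t+\lambda'$. It is thus concave and positive on $(0,\infty)$, and can be written
$$\kappa(t)=c_0+c_1t+\int_{(0,\infty)}\min(t,s)\,\nu(ds),\qquad c_0,c_1\ge0,\quad\nu=-\kappa''\ge0.$$
Define $F$ by replacing $\min(t,s)$ with $ts/(t+s)$. Then $\kappa/2\le F\le\kappa$, and $F$ has the form above. So the function
$$w(x)=\frac1{(b-x)F(t)}=\frac c{b-x}+\int_{[0,\infty)}\frac{\tilde m(ds)}{(x-a)+s(b-x)}$$
lies between $\Phi''$ and $2\Phi''$. It is a positive mixture of the functions $1/\ell_\theta$. ∎

Choose $[a,b]\subset I$ such that $f$ is $(a,b)$-bounded. For $\theta\neq\frac12$, the second derivative of $\ell_\theta\log\ell_\theta$ is a positive multiple of $1/\ell_\theta$.

**Part 1.** Apply the hypothesis to $g=\ell_\theta(f)$, noting that $Pg=\ell_\theta(Pf)$. By (6),
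$$\int K_{Pf}/\ell_\theta\le\eta\int K_f/\ell_\theta .$$
This extends to $\theta=\frac12$ by continuity. Integrating against π gives $\int K_{Pf}\,w\le\eta\int K_f\,w$.

Jensen's inequality and the invariance of μ give $K_{Pf}\le K_f$. Hence
$$(1-\eta)\int K_{Pf}\,\Phi''\le(1-\eta)\int K_{Pf}\,w\le\eta\int(K_f-K_{Pf})\,w\le2\eta\int(K_f-K_{Pf})\,\Phi''.$$
By (6), this is $(1+\eta)\operatorname{Ent}^\Phi(Pf)\le2\eta\operatorname{Ent}^\Phi f$. The statement about semigroups follows from $2\eta/(1+\eta)\le\min(2\eta,\sqrt\eta)$.

**Part 2.** By (5) and Tonelli's theorem,
$$\iint D_\Phi(f(y),f(x))\,dQ=\int N_f\,\Phi'',$$
where the kernel $N_f\ge0$ is supported in $[\inf f,\sup f]$ and does not depend on Φ. The hypothesis applied to $\ell_\theta(f)$ gives $\int K_f/\ell_\theta\le\int N_f/\ell_\theta$ for $\theta\ne\frac12$. This extends to $\theta=\frac12$, because $\ell_\theta/\ell_{1/2}\to1$ uniformly. Integrating against π,
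$$\operatorname{Ent}^\Phi f\le\int K_f\,w\le\int N_f\,w\le2\int N_f\,\Phi''.\qquad∎$$

**Remark.** The factor 2 in this superposition argument cannot be improved, so superposition does not yield Theorem 1. Take $\Phi''(x)=\max(1,1/x)$ on $(0,\infty)$, which is admissible. If $w(x)=c+\int_{[0,\infty)}(x+s)^{-1}\tilde m(ds)$ satisfies $w\ge\Phi''$, then letting $x\to\infty$ and $x\to0$ gives $c\ge1$ and $\tilde m(\{0\})\ge1$. Hence $w(1)\ge2=2\Phi''(1)$.

## References

1. R. Adamczak, B. Polaczyk, M. Strzelecki, *Modified log-Sobolev inequalities, Beckner inequalities and moment estimates*, J. Funct. Anal. 282 (2022); arXiv:2007.10209.
2. A. Arnold, J.-P. Bartier, J. Dolbeault, *Interpolation between logarithmic Sobolev and Poincaré inequalities*, Commun. Math. Sci. 5 (2007), 971–979.
3. A. Arnold, P. Markowich, G. Toscani, A. Unterreiter, *On convex Sobolev inequalities and the rate of convergence to equilibrium for Fokker–Planck type equations*, Comm. Partial Differential Equations 26 (2001), 43–100.
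4. D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985).
5. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
6. F. Barthe, P. Cattiaux, C. Roberto, *Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry*, Rev. Mat. Iberoamericana 22 (2006), 993–1067.
7. W. Beckner, *A generalized Poincaré inequality for Gaussian measures*, Proc. Amer. Math. Soc. 105 (1989), 397–400.
8. F. Bolley, I. Gentil, *Phi-entropy inequalities for diffusion semigroups*, J. Math. Pures Appl. 93 (2010); arXiv:0812.0800.
9. P. Cattiaux, A. Guillin, *Trends to equilibrium in total variation distance*, Ann. Inst. H. Poincaré Probab. Stat. 45 (2009); arXiv:math/0703451.
10. D. Chafaï, *Entropies, convexity, and functional inequalities*, J. Math. Kyoto Univ. 44 (2004), 325–363; arXiv:math/0211103.
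11. L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975), 1061–1083.
12. B.-X. Han, *Rigidity of some functional inequalities on RCD spaces*, arXiv:2001.07930.
13. Y. Hariya, *Stochastic analysis of Beckner's and related functional inequalities*, arXiv:2604.12462.
14. Y.-Z. Hu, *A unified approach to several inequalities for Gaussian and diffusion measures*, Séminaire de Probabilités XXXIV, Lecture Notes in Math. 1729 (2000).
15. R. Latała, K. Oleszkiewicz, *Between Sobolev and Poincaré*, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1745 (2000).
16. S. Li, I. Zadik, *Functional inequalities from the fundamental limits of Bayesian estimation*, arXiv:2611.05831.
17. D. Luo, *A characterization of the rate of change of Φ-entropy via an integral form curvature-dimension condition*, arXiv:1501.01705.
18. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
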